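\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\err}{\operatorname{err}}

\begin{document}
\title{The sharp threshold for nearly full entropy in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a nearest neighbor $\Z^d$ shift of finite type with alphabet $A$. Pavlov proved that $X$ has a unique measure of maximal entropy whenever $\log|A|-h(X)$ is below a constant multiple of $d^{-17}$. We show that the optimal threshold is $(2e-3+o(1))/(4d)$ as $d\to\infty$. Below it, the measure of maximal entropy is unique and isomorphic to a Bernoulli measure, $h(X)$ is computable, and $X$ is a measure-theoretic universal model. Just above it, we construct examples with more than one measure of maximal entropy.
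\end{abstract}
\maketitle

\section{Introduction}

An irreducible one-dimensional shift of finite type (SFT) has exactly one measure of maximal entropy. In higher dimensions even strongly irreducible SFTs can have several \cite{BS0}, and so one looks for usable conditions which guarantee uniqueness. The classical conditions \cite{MP,BS1,H} are phrased in terms of the adjacency rules. Pavlov \cite{P} found one which involves only the \textbf{deficit}
\[
\beta(X):=\log|A|-h(X).
\]
He showed that a nearest neighbor $\Z^d$ SFT with $\beta(X)<3^{-6}2^{-24}d^{-17}$ has a unique measure of maximal entropy. He also showed that this measure is isomorphic to a Bernoulli measure, that $h(X)$ is computable, and that $X$ is a universal model.

Let $\alpha_d$ be the infimum of the deficits of nearest neighbor $\Z^d$ SFTs with more than one measure of maximal entropy. From the phase transition of the hard-core model in \cite{GK}, Pavlov deduced that $\alpha_d\le d^{-1/4+o(1)}$. Feeding the later theorems of Peled and Samotij \cite{PS} and of Hadas and Peled \cite{HP} into his construction gives $d^{-1/3+o(1)}$ and $O(d^{-1}\log d)$ respectively. We know of no improvement of the lower bound of order $d^{-17}$.

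We close the gap, including the leading constant:
\[
\lim_{d\to\infty}d\,\alpha_d=\frac{2e-3}{4}=0.609\ldots
\]
All four of Pavlov's conclusions hold up to this threshold. The result is asymptotic, and we have not tried to make the required dimension reasonable. To first order, the threshold is the deficit of the hard-core model at activity $e/(2d)$, which is Weitz's uniqueness bound \cite{W}. It is conjectured in \cite{HP} that the hard-core model on $\Z^d$ has its transition there. We neither use nor prove that conjecture.

For uniqueness, we attach to $X$ a mean-field variational problem. We show that among all adjacency rules, the hard-core rule is the cheapest way to destabilize its solution. To pass from this problem to the lattice we adapt three known techniques. The first is deleting and restoring a site, as in counting versions of the local lemma \cite{R}. The second is the telescoping recursion of \cite{W,GaK}; see \cite{MiP} for its use with repulsive gases. The third is swapping clusters between two independent samples \cite{vdB,vdBS,S}. For non-uniqueness, we couple hard-core layers very weakly in three further directions. This costs almost no entropy and makes the infrared bound of \cite{FSS} available. Infrared bounds were combined with mean-field theory in \cite{BC}.

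Section~\ref{defns} contains definitions, quoted results and the mean-field lemma. The main theorem is stated and proved in Section~\ref{props}, and compared with earlier criteria in Section~\ref{comparison}. Section~\ref{optimal} shows that its constant is optimal.

\section{Definitions and preliminaries}\label{defns}

Distances in $\Z^d$ and in the tori $\T_N=(\Z/N\Z)^d$, $N\ge3$, are graph distances unless stated otherwise. The symbol $\xi$ ranges over the $2d$ unit vectors, and $m$ is the uniform probability measure on $A$.

\begin{definition}
A \textbf{nearest neighbor SFT} is given by functions $f_\xi:A^2\to\{0,1\}$ with $f_{-\xi}(b,a)=f_\xi(a,b)$. A configuration $x$ on a set of sites is \textbf{admissible} if $f_\xi(x_v,x_{v+\xi})=0$ whenever both sites are in the set. The SFT $X$ is the set of admissible configurations on $\Z^d$, assumed nonempty. We write
\[
\lambda_\xi(a)=\int f_\xi(a,b)\,dm(b),\qquad D=\sum_\xi\lambda_\xi,\qquad T\phi(a)=\sum_\xi\int f_\xi(a,b)\phi(b)\,dm(b).
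\]
\end{definition}

We abbreviate ``measure of maximal entropy'' to MME. Recall that the limits over boxes which define topological and measure-theoretic entropy are infima.

\begin{definition}
$X$ is a \textbf{measure-theoretic universal model} if every free ergodic $\Z^d$-action of entropy less than $h(X)$ is isomorphic to an invariant measure on $X$. A real number is \textbf{computable in time} $t(n)$ if an algorithm approximates it within $1/n$ in at most $t(n)$ steps.
\end{definition}

We quote four results. Put $R_k=[-k,k]^d$.

\begin{proposition}[\cite{BS1}]\label{uniform}
Under any MME of a nearest neighbor SFT, the conditional law on a finite set, given everything outside it, is uniform over the admissible fillings.
\end{proposition}

\begin{theorem}[\cite{BS2}; see also \cite{P}]\label{qwb}
Let $\mu$ be an invariant measure. Suppose that for each $t\in(0,1)$, with $S=R_{\lfloor tk\rfloor}$ and $S'=\Z^d\setminus R_k$, the total variation distance between $\mu|_{S\cup S'}$ and $\mu|_S\times\mu|_{S'}$ tends to $0$ as $k\to\infty$. Then $\mu$ is isomorphic to a Bernoulli measure.
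\end{theorem}

The next statement is the case of \cite[Theorem 1.1]{CM} for a flexible marker sequence of patterns with bounded gaps.

\begin{theorem}\label{flexible}
Let $\mathcal C_k$, $k\ge1$, be sets of configurations on $R_k$ which occur in $X$. Suppose that:
\begin{enumerate}
\item any members of $\mathcal C_j$, placed on translates of $R_j$ which lie in $R_{k-3}$ and are at mutual distance at least $3$, extend to a member of $\mathcal C_k$;
\item in any point of $X$, distinct occurrences of members of $\mathcal C_k$ have centers at $\ell^\infty$ distance at least $2k$;
\item $|R_k|^{-1}\log|\mathcal C_k|\to h(X)$.
\end{enumerate}
Then $X$ is a measure-theoretic universal model.
\end{theorem}

\begin{theorem}[Infrared bound \cite{FSS}]\label{infrared}
Let $N$ be even and $J>0$. Let vectors $S_u\in\mathbb R^r$, $u\in(\Z/N\Z)^3$, have density proportional to $\exp(-J\sum|S_u-S_{u'}|^2)$, the sum being over edges, with respect to a product of copies of a finitely supported measure. Then for all $\phi\in\mathbb R^r$ and nonzero frequencies $k$,
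\[
N^{-3}\,\mathbb E\Big|\sum_ue^{ik\cdot u}\phi\cdot S_u\Big|^2\le\frac{|\phi|^2}{4J\sum_i(1-\cos k_i)}.
\]
Hence $\mathbb E(\phi\cdot S_u-\phi\cdot S_0)^2\le C|\phi|^2/J$ for all $u$, with $C$ absolute.
\end{theorem}

\begin{definition}
A \textbf{state} $\sigma$ divides the sites of $\T_N$ into \textbf{present} and \textbf{deleted} ones, and gives each present site $v$ a \textbf{list} $L_v\subseteq A$. Put independent $m$-distributed letters on the present sites. Then $Z(\sigma)$ is the probability that they lie in their lists and form an admissible configuration, and $Z(\sigma;E)$ is the probability that in addition $E$ occurs.

We write $\sigma-W$ for $\sigma$ with the sites of $W$ deleted. If $v$ is deleted, $\sigma[v,a]$ is obtained by removing from the list of each present $v+\xi$ all $b$ with $f_\xi(a,b)=1$. The state with all sites present and full lists is also denoted by $\T_N$.
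\end{definition}

Deleting sites increases $Z$, and shrinking lists decreases it. If $w$ is present and $W$ consists of $w$ and its neighbors, then
\begin{align}
Z(\sigma;x_w=b)&=m(b)1_{L_w}(b)\,Z((\sigma-w)[w,b])\le m(b)Z(\sigma-w),\label{one}\\
Z(\sigma;x_w=b)&\le m(b)\exp\Big(-\sum_{\xi:\,w+\xi\text{ present}}\lambda_\xi(b)\Big)Z(\sigma-W).\label{star}
\end{align}
Throughout,
\[
\psi(t)=t\log t-t+1,\qquad g(t)=e^t-1-\tfrac t2,\qquad c_*=g(1)=e-\tfrac32<\tfrac54.
\]
For $t\ge0$ we have $2g(t)\ge e^t-1\ge t$ and $2g(t)\ge t^2$. The next lemma is a standard entropy estimate; compare \cite{K}.

\begin{lemma}\label{parity}
Let $N$ be even and let $P_N$ be uniform on the admissible configurations on $\T_N$. Put $q(a)=|A|P_N(x_0=a)$, and let $\chi(a)$ be the probability that $f_\xi(a,x_\xi)=1$ for some $\xi$. Then $\chi\ge1-q$, and
\[
-2N^{-d}\log Z(\T_N)\ge\int(\psi(q)+\chi)\,dm.
\]
\end{lemma}

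\begin{proof}
Given the other letters, $x_0$ is uniform on the set $\mathcal L$ of letters compatible with its neighbors. Hence $q\ge1-\chi$. Revealing the odd sites first bounds the entropy $N^d\log|A|+\log Z(\T_N)$ of $P_N$ by $\frac12N^d(H(x_0)+\mathbb E\log|\mathcal L|)$. Finally, $\log|A|-H(x_0)=\int\psi(q)\,dm$ and $-\mathbb E\log m(\mathcal L)\ge\int\chi\,dm$.
\end{proof}

\begin{definition}
For $\rho:A\to[0,\infty)$ let $\Phi(\rho)=2d\int(\psi(\rho)+\frac12\rho\,T\rho)\,dm$. The \textbf{mean-field deficit} of $X$ is $\Phi(X)=\min_\rho\Phi(\rho)$.
\end{definition}

A minimizer is positive because $\psi'(0+)=-\infty$. So it satisfies $\rho=e^{-T\rho}$, and $\Phi(X)=2d\int g(T\rho)\rho\,dm$. The constant $c_*$ enters through the following lemma.

\begin{lemma}\label{meanfield}
Let $\nu$ be a measure with positive weights on a finite set $\Omega$, let $F:\Omega^2\to[0,1]$ be symmetric, and write $F\phi=\int F(\cdot,b)\phi(b)\,d\nu(b)$. Suppose that $\hat\rho$ minimizes $\int(\psi(\rho)+\frac12\rho F\rho)\,d\nu$, and that the minimum is at most $c_*-\delta$. There are $\kappa,c,C>0$, depending only on $\delta>0$, such that:
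\begin{enumerate}
\item $\phi\mapsto F(\hat\rho\phi)$ has norm at most $1-\kappa$ on $L^2(\hat\rho\nu)$;
\item if $0\le\rho\le1$, the $k$th iterate of $\rho$ under $\rho\mapsto e^{-F\rho}$ is within $C(1+\max F1)^2e^{-ck}$ of $\hat\rho$ at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in[0,1]$ let $h_s=e^{-s(1+F1)}$, and consider the system
\begin{equation}\label{system}
p=h_se^{-u},\qquad q=e^{-u'},\qquad u=Fq,\qquad u'=Fp.
\end{equation}
Its solutions are the critical points of $\frac12\int(h_s\psi(p/h_s)+\psi(q)+pFq)\,d\nu$. The critical value is
\[
\mathsf v=\tfrac12\int(g(u)p+g(u')q)\,d\nu.
\]
Given a solution, define $V:L^2(p\nu)\to L^2(q\nu)$ by $V\phi=F(p\phi)$, so that $V^*\phi=F(q\phi)$. We claim that $\varrho=\|V\|$ satisfies
\begin{equation}\label{key}
\varrho\,g(\varrho)\le\mathsf v.
\end{equation}
Take unit vectors with $V\phi=\varrho\phi'$ and $V^*\phi'=\varrho\phi$. Since $F^2\le F$, Cauchy--Schwarz gives $\varrho^2\phi^2\le u$ and $\varrho^2\phi'^2\le u'$. Since $2\phi(a)\phi'(b)\le\phi(a)^2+\phi'(b)^2$, we also have $\varrho\le\frac12\int(u\phi^2p+u'\phi'^2q)\,d\nu$. The function $\bar g(t)=g(t)/t$ is convex and increasing. Jensen's inequality now gives
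\[
\mathsf v\ge\varrho^2\cdot\tfrac12\int(\bar g(u)\phi^2p+\bar g(u')\phi'^2q)\,d\nu\ge\varrho^2\bar g(\varrho),
\]
which is \eqref{key}. So $\mathsf v\le c_*-\delta$ implies $\|V\|\le1-\kappa$ for some $\kappa=\kappa(\delta)>0$. Taking $s=0$ and $p=q=\hat\rho$ proves (1).

While $\|V\|<1$, the implicit function theorem continues this solution as $s$ increases. Along the branch $\mathsf v$ cannot increase, because $\partial_h[h\psi(p/h)]=1-p/h\ge0$ and $h_s$ decreases. Solutions of \eqref{system} stay in a compact set of positive vectors. We therefore get a smooth branch $(p_s,q_s)$ on all of $[0,1]$, with $\mathsf v\le c_*-\delta$ and $\|V\|\le1-\kappa$.

The derivatives $y=-\partial_s\log p$ and $y'=\partial_s\log q$ satisfy $y=1+F1+V^*y'$ and $y'=Vy$. Thus $y'=(I-VV^*)^{-1}V(1+F1)\ge0$. Each of $\int(1-q)\,d\nu$, $\int u^2p\,d\nu$ and $\int u'^2q\,d\nu$ is at most $4\mathsf v\le5$. In particular $F1\le u+5$, so $V(1+F1)\le6u'+Vu$ has norm at most $16$. Hence $\|y'\|\le16/\kappa$. As $V^*y'\le\sqrt u\,\|y'\|$, we obtain
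\[
0\le y\le C_1(1+F1),\qquad C_1=1+8/\kappa.
\]
It follows that $p_{s'}\le p_s/h_s=e^{-Fq_s}$ for $s'=(1-1/C_1)s$.

The map $\rho\mapsto e^{-F\rho}$ reverses order. If $\rho\ge p_s$, its next iterate is therefore at most $q_s$, and the one after is at least $p_{s'}$. Every iterate after the starting function is at least $e^{-F1}\ge p_1$. So for $k\ge2j+2$, the $k$th iterate lies between $p_s$ and $q_s$ with $s=(1-1/C_1)^j$. Both are within $C_1s(1+\max F1)^2$ of $\hat\rho$, which proves (2).
\end{proof}

\section{Properties of SFTs below the threshold}\label{props}

\begin{theorem}\label{main}
For every $\delta>0$ there is $d_0$ such that, for $d\ge d_0$, every nearest neighbor $\Z^d$ SFT $X$ with
\[
h(X)\ge\log|A|-\frac{e-\frac32-\delta}{2d}
\]
has the following properties:

{\rm(A)} $X$ has a unique measure of maximal entropy $\mu$;

{\rm(B)} $h(X)$ is computable in time $e^{O(n^d)}$;

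{\rm(C)} $X$ is a measure-theoretic universal model;

{\rm(D)} $\mu$ is isomorphic to a Bernoulli measure.
\end{theorem}

In this section, asymptotic notation refers to $d\to\infty$ with $\delta$ fixed, and is uniform in $X$. Inequalities are asserted for large $d$. We derive the theorem from a mean-field version of it.

\begin{proposition}\label{mfmain}
If $\Phi(X)\le c_*-\delta$, then $2d\beta(X)\ge\Phi(X)-o(1)$, and {\rm(A)--(D)} hold for large $d$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{mfmain}]
For rational $t=j/k\in(0,1]$, define $X_t$ on the alphabet $A\times\{1,\dots,k\}$ as follows. An adjacent pair is forbidden when its first coordinates are forbidden in $X$ and both second coordinates are at most $j$. Then $X_t$ contains the product of $X$ with a full shift, so $\beta(X_t)\le\beta(X)$. By convexity of $\psi$,
\[
\Phi(X_t)=\min_{0\le\rho\le1}2d\int\big(t\psi(\rho)+\tfrac12t^2\rho\,T\rho\big)\,dm.
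\]
The right side is continuous in $t$ and vanishes at $0$.

If $\Phi(X)>c_*-\delta/4$, some rational $t$ has $c_*-\delta/2<\Phi(X_t)<c_*-\delta/4$. The proposition then gives $2d\beta(X)\ge c_*-\delta/2-o(1)$, contrary to hypothesis. So $\Phi(X)\le c_*-\delta/4$, and the proposition applies to $X$.
\end{proof}

From now on assume $\Phi(X)\le c_*-\delta$, and write $\beta=\beta(X)$. Let $\rho^0$ minimize $\Phi$, and put $G=\{a:T\rho^0(a)\le1/10\}$. Both $2d\int(1-\rho^0)\,dm$ and $2d\int\rho^0T\rho^0\,dm$ are at most $2\Phi(X)\le5/2$. Since $1_G\le e^{1/10}\rho^0$, it follows that
\begin{equation}\label{G}
m(G^c)\le\frac{30}{2d},\qquad\int_GT1_G\,dm\le\frac4{2d},\qquad T1_G\le\frac19\ \text{ and }\ D\le31\ \text{ on }G.
\end{equation}
We first show that deleted sites can always be restored cheaply.

\begin{lemma}\label{restore}
There is an absolute constant $C_0$ such that, with $\tau=C_0/d$, every $S_0\subseteq\T_N$ satisfies
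\[
Z(\T_N-S_0)\le e^{\tau|S_0|}Z(\T_N;\,x_v\in G\text{ for all }v\in S_0).
\]
\end{lemma}

\begin{proof}
Let $I(J)=2d\int_{G^c\cap\{D\le8J\}}D\,dm$. Then $\sum_{j\ge0}2^{-j}I(2^j)\le16\cdot30$. So some $J=2^j$ with $12\le j\le5000$ has $I(J)\le J/10$. It suffices to prove the inequality with $\tau=J/(2d)$.

Let $B_0=\{D>8J\}\subseteq G^c$. For $S\subseteq\T_N$ and $U\subseteq\T_N\times B_0$, let $Z(S,U)$ refer to the following state: $S$ is deleted, the sites of $S_0\setminus S$ have list $G$, and $b$ is removed from the list of $w$ for each $(w,b)\in U$. Put $D_S(w,b)=\sum_{\xi:w+\xi\in S}\lambda_\xi(b)$. Choose $(S,U)$ to maximize
\[
\Psi(S,U)=Z(S,U)\exp\Big(-\tau|S|+4\sum_{(w,b)\in U}m(b)\frac{D_S(w,b)}{D(b)}\Big).
\]
The maximum is positive, as one sees by deleting every site. It is enough to show that $S=\varnothing$, for then $\Psi(S_0,\varnothing)\le Z(\varnothing,U)\le Z(\varnothing,\varnothing)$.

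Let $P$ be the uniform law on the configurations counted by $Z(S,U)$. Maximality gives $Z(S\cup W,U)\le e^{\tau|W|}Z(S,U)$ for all $W$. By \eqref{one}, $P(x_w=b)\le\frac32m(b)$ for $w\notin S$. We claim that moreover
\[
P(x_w=b)\le m(b)e^{-D(b)/4}\qquad(w\notin S,\ b\in B_0).
\]
If $D_S(w,b)\ge D(b)/2$, then $(w,b)\in U$, since otherwise adding it would multiply $\Psi$ by at least $(1-\frac32m(b))e^{2m(b)}>1$. If $D_S(w,b)<D(b)/2$, then \eqref{star} gives $P(x_w=b)\le m(b)e^{2J-D(b)/2}$. The claim holds in both cases.

Suppose that $v\in S$. Restore $v$ with a letter of $G$ and take a union bound over its neighbors. This gives
\begin{align*}
\frac{Z(S\setminus\{v\},U)}{Z(S,U)}&\ge m(G)-\frac32\int_{B_0^c}T1_G\,dm-\int_{B_0}De^{-D/4}\,dm\\
&\ge1-\frac{30+\frac32(4+J/10)+60}{2d}\ge e^{-\tau/2}.
\end{align*}
Removing $v$ from $S$ raises the first term in the exponent of $\Psi$ by $\tau$. It lowers the second by at most $4m(B_0)<\tau/2$. So $\Psi$ increases, a contradiction.
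\end{proof}

Let $Z_N$ be the proportion of configurations on $[1,N-1]^d$ which are admissible. Deleting $d$ hyperplanes from $\T_N$ leaves this box, and deleting $kd$ hyperplanes from $\T_{kN}$ leaves $k^d$ copies of it. So Lemma~\ref{restore} gives
\[
Z(\T_N)\le Z_N\le e^{C_0N^{d-1}}Z(\T_N),\qquad Z_N^{k^d}\le e^{C_0k^dN^{d-1}}Z(\T_{kN}).
\]
Admissible configurations on a torus extend periodically to points of $X$, so $\limsup_LL^{-d}\log Z(\T_L)\le-\beta$. Also $Z_N\ge e^{-\beta N^d}$. Letting $k\to\infty$ yields
\begin{equation}\label{approx}
\big|\log Z_N+\beta N^d\big|\le C_0N^{d-1},\qquad\big|\log Z(\T_N)+\beta N^d\big|\le C_0N^{d-1}.
\end{equation}

Next we compare $X$ with the mean-field equations. Tori are now taken very large compared with $d$. Set
\[
\ell=\log d,\quad M=\ell^6,\quad K=\lceil\ell^{1/3}\rceil,\quad n=\lceil\ell^2\rceil,\quad\eta=e^{-\ell^{1/4}}.
\]
Note that $M^K$ and $\eta^{-K}$ are $d^{o(1)}$, and that $\eta$ is smaller than every fixed power of $1/\ell$.

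Let $B=\{D>\ell^5\}$ and $A'=A\setminus B$. For $a\in A'$ put $\lambda'_\xi(a)=\int_{A'}f_\xi(a,b)\,dm(b)$ and $D'=\sum_\xi\lambda'_\xi$. Functions on $A'$ are extended by zero to $B$. By \eqref{G},
\begin{equation}\label{M}
D'\le M,\qquad\int D'\,dm\le M/d,\qquad m(B)\le M/d.
\end{equation}
On $A'$ define
\[
r=\prod_\xi(1-\lambda'_\xi)e^{\lambda'_\xi}\le1,\qquad\rho_0=1,\qquad\rho_{k+1}=re^{-T\rho_k}.
\]
Then $1-D'\le\rho_k\le1$ on $A'$. Apply Lemma~\ref{meanfield} with $\Omega=\{r>0\}$, $\nu=2d\,rm$ and $F=\frac1{2d}\sum_\xi f_\xi$. Its hypothesis holds because the test function $\rho^0$ has value at most $\Phi(X)$. The function $\rho^*=r\hat\rho$ solves $\rho^*=re^{-T\rho^*}$ on $A'$. Starting the iteration from $\rho_1/r$, we get
\begin{equation}\label{converge}
|\rho_{K-1}-\rho^*|\le\eta,\qquad|\rho_K-\rho^*|\le\eta.
\end{equation}
Put $\omega=\min(1,\rho^*+2\eta)$ on $A'$, $\pi=\omega m$, and $\mathcal T\phi=T(\omega\phi)$. The norm of $\mathcal T$ on $L^2(A',\pi)$ equals that of $\sqrt\omega\,T\sqrt\omega$ on $L^2(A',m)$. On the latter space $\|T\|\le M$. So Lemma~\ref{meanfield}(1) gives
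\begin{equation}\label{norm}
\|\mathcal T\|\le1-\kappa+2\sqrt{2\eta}\,M=1-\kappa+o(1).
\end{equation}

For a state $\sigma$, let $\theta_z=m(A'\setminus L_z)$ if $z$ is present, and $\theta_z=1$ if $z$ is deleted. For $a\in A'$ put $\err_\sigma(v,a)=\sum_\xi\min(\lambda'_\xi(a),\theta_{v+\xi})$.

\begin{lemma}\label{local}
Let $v$ be a deleted site of $\sigma$. Suppose that in the ball of radius $K+1$ around $v$:

{\rm(i)} all lists are contained in $A'$;

{\rm(ii)} $\sum_z\theta_z\le M^2/2$;

{\rm(iii)} $Z(\sigma-W)\le Z^*$ for every subset $W$ with $|W|\le K+1$.

\noindent Then for all $a\in A'$,
\[
|Z(\sigma[v,a])-\rho^*(a)Z(\sigma)|\le\eta Z(\sigma)+\big(d^{-1/3}+2\err_\sigma(v,a)\big)Z^*.
\]
\end{lemma}

\begin{proof}
Let $E_k=(2M)^{k+2}d^{-1/2}$. We prove by induction on $k\le K$ that
\begin{equation}\label{induct}
(-1)^k\big(Z(\sigma[v,a])-\rho_k(a)Z(\sigma)\big)\le\big(E_k+2\err_\sigma(v,a)\big)Z^*.
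\end{equation}
At stage $k$ we assume (i)--(iii) with $k$ in place of $K$, and with the bound $M^2-2kM$ in (ii). The cases $k=K-1,K$ and \eqref{converge} then give the lemma. The case $k=0$ is trivial.

Let $k\ge1$. List the neighbors of $v$ as $w_j=v+\xi_j$, and put
\[
F_j=\{b\in A':f_{\xi_j}(a,b)=1\},\qquad\lambda_j=m(F_j),\qquad t_j=\int_{F_j}\rho_{k-1}\,dm.
\]
By \eqref{M}, $s_j=\lambda_j-t_j$ lies between $0$ and $\min(\lambda_j,M/d)$. We have $\rho_k(a)=\prod_j(1-\lambda_j)e^{s_j}$. The $j$th factor lies in $[0,1]$ and is within $\lambda_js_j$ of $1-t_j$. Therefore
\begin{equation}\label{product}
\Big|\rho_k(a)-\prod_j(1-t_j)\Big|\le M^2/d.
\end{equation}

Let $\sigma_j$ be $\sigma$ with $F_i$ removed from the list of $w_i$ for $i\le j$, and let $Y_j=Z(\sigma_j)$. Thus $Y_0=Z(\sigma)$ and $Y_{2d}=Z(\sigma[v,a])$. We claim that
\begin{equation}\label{step}
(-1)^k\big(Y_j-(1-t_j)Y_{j-1}\big)\le\Big(2\min(\lambda_j,\theta_{w_j})+\lambda_j\big(E_{k-1}+\tfrac{2M}d\big)+2e_j\Big)Z^*.
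\end{equation}
Here $e_j=\int_{F_j}\err_{\sigma'}(w_j,b)\,dm(b)$ with $\sigma'=\sigma_{j-1}-w_j$.

If $w=w_j$ is deleted, then $Y_j=Y_{j-1}$ and the claim is clear. Otherwise \eqref{one} gives
\[
Y_{j-1}=\int_{L_w}Z(\sigma'[w,b])\,dm(b),\qquad Y_{j-1}-Y_j=\int_{F_j\cap L_w}Z(\sigma'[w,b])\,dm(b).
\]
A union bound using \eqref{one}, (i) and (iii) shows that $0\le Z(\sigma')-Z(\sigma'[w,b])\le D'(b)Z^*$. So the first identity gives $0\le Z(\sigma')-Y_{j-1}\le(\theta_w+2M/d)Z^*$. In the second, enlarging the domain to $F_j$ costs at most $\min(\lambda_j,\theta_w)Z^*$. Passing from $\sigma$ to $\sigma'$ raises $\sum\theta_z$ by at most $M+1$, so the hypotheses of stage $k-1$ hold for $\sigma'$ and $w$. Apply \eqref{induct} to the integrand, and then replace $Z(\sigma')$ by $Y_{j-1}$. This proves \eqref{step}.

To sum the $e_j$, let $\Theta_j$ be the sum of $\theta_z$ over the neighbors $z\ne v$ of $w_j$. These sites are at distance $2$ from $v$, and each is adjacent to at most two of the $w_j$. So $\sum_j\Theta_j\le2M^2$. Since $\err_{\sigma'}(w_j,b)\le\lambda'_{-\xi_j}(b)+\min(D'(b),\Theta_j)$, we get
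\[
\sum_je_j\le\frac Md+\sum_j\min\Big(\frac Md,\lambda_j\Theta_j\Big)\le\frac Md+\sum_j\sqrt{\frac{M\lambda_j\Theta_j}d}\le\frac Md+\frac{\sqrt2M^2}{\sqrt d}.
\]
Now iterate \eqref{step}, using $0\le1-t_j\le1$, and apply \eqref{product}. The total error is at most $(2\err_\sigma(v,a)+ME_{k-1}+4M^2d^{-1/2})Z^*$, which proves \eqref{induct}.
\end{proof}

\begin{definition}
Let $\gamma$ be a self-avoiding path with at most $n$ edges. Its \textbf{tube} is the set of sites within distance $K+2$ of it. A \textbf{test event} $E$ on $\gamma$, with \textbf{price} $p(E)$, is of one of two kinds.

(a) $E=\{x_v\in B\}$ for some $v\in\gamma$, and $p(E)=e^{-\ell^4}$.

(b) $E=\{x_v=a_v\text{ for all }v\in S\}$, where $S\subseteq\gamma$ and all $a_v\in A'$. It comes with a subset $S_0\subseteq S$ and pairwise disjoint sets $\mathcal N_v$, $v\in S_0$. Each $\mathcal N_v$ consists of neighbors of $v$ outside $S$, and satisfies $\sum_{\xi:v+\xi\notin\mathcal N_v}\lambda'_\xi(a_v)\le2d^{-1/4}$. The price is
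\[
p(E)=3\prod_{v\in S}m(a_v)\prod_{v\in S_0}\omega(a_v).
\]
\end{definition}

\begin{lemma}\label{tube}
Suppose that every site of the tube $Q$ of $\gamma$ is present in $\sigma$ with list $A$, and that $Z(\sigma-W)\le e^{\tau|W|}Z^*$ for all $W\subseteq Q$. Then $Z(\sigma;E)\le p(E)Z^*$ for each test event $E$ on $\gamma$.
\end{lemma}

\begin{proof}
Let $S\subseteq\gamma$, let $z\notin S$ be within distance $K+1$ of $\gamma$, and let $b\in B$. By \eqref{star},
\begin{equation}\label{B}
Z(\sigma-S;x_z=b)\le m(b)e^{|S|-D(b)+\tau(|S|+2d+1)}Z^*\le m(b)e^{-\ell^5/2}Z^*.
\end{equation}
Taking $S=\varnothing$ settles (a). There are at most $(n+1)(2d+1)^{K+1}$ such sites $z$. So the event that one of them carries a letter of $B$ contributes at most $e^{-\ell^4}Z^*$ to $Z(\sigma-S)$.

For (b), let $\sigma_\varnothing$ be $\sigma-S$ with all these sites given the list $A'$. For $I\subseteq S_0$, obtain $\sigma_I$ from it by removing, for each $v\in I$, the letters incompatible with $a_v$ from the lists on $\mathcal N_v$. Then
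\[
Z(\sigma;E)\le\big(Z(\sigma_{S_0})+e^{-\ell^4}Z^*\big)\prod_{v\in S}m(a_v).
\]
Since $e^{-\ell^4}\le\eta^{n+1}\le\prod_{S_0}\omega(a_v)$, it suffices to prove the following by induction on $|I|$. For all $W\subseteq Q$ with $|W|\le(K+1)(|S_0|-|I|)$,
\begin{equation}\label{peel}
Z(\sigma_I-W)\le2Z^*\prod_{v\in I:\ \mathcal N_v\cap W=\varnothing}\omega(a_v).
\end{equation}
For $I=\varnothing$ this holds because $\tau(|S|+|W|)=o(1)$.

Otherwise pick $v\in I$. Let $\sigma'=\sigma_{I\setminus\{v\}}-W$, and let $\Pi$ be the right side of \eqref{peel} for $I\setminus\{v\}$ and $W$. Then $Z(\sigma_I-W)\le Z(\sigma')\le\Pi$. So we may assume that $\mathcal N_v\cap W=\varnothing$ and $\omega(a_v)<1$.

Each further deleted site meets at most one of the sets $\mathcal N_w$. The inductive hypothesis therefore gives condition (iii) of Lemma~\ref{local} for $\sigma'$ and $v$, with the bound $\eta^{-K-1}\Pi$. Condition (i) is clear, and (ii) holds because $\sum\theta_z=O(nM)$. As $\theta_z=0$ on $\mathcal N_v$, we have $\err_{\sigma'}(v,a_v)\le2d^{-1/4}$. Finally, a union bound over the neighbors outside $\mathcal N_v$ gives $Z(\sigma_I-W)\le Z(\sigma'[v,a_v])+2d^{-1/4}\eta^{-K-1}\Pi$. Altogether,
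\[
Z(\sigma_I-W)\le\big(\rho^*(a_v)+\eta+7d^{-1/4}\eta^{-K-1}\big)\Pi\le\omega(a_v)\Pi.\qedhere
\]
\end{proof}

We can now prove the inequality in Proposition~\ref{mfmain}.

\begin{lemma}
$2d\beta\ge\Phi(X)-o(1)$.
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{parity}. By \eqref{one}, $q(a)=Z((\T_N-0)[0,a])/Z(\T_N)$. Lemma~\ref{restore} and \eqref{B}, with $\gamma=\{0\}$, show that $q\le\eta$ on $B$. They also show that restricting the lists within distance $K+1$ of $0$ to $A'$ changes $q(a)$ by at most $e^{-\ell^4}$. Apply Lemma~\ref{local} to the restricted state, with $Z^*=2Z(\T_N)$ and $\err=0$. Since $Z(\T_N-0)=(1+O(1/d))Z(\T_N)$, we obtain $|q-\rho^*|\le2\eta$ on all of $A$.

Let $A''=\{a\in A':D'(a)\le\ell^{-7}\}$. By \eqref{M}, its complement has measure at most $2\ell^{13}/d$. On the complement we use $\chi\ge1-q$ and $\rho^*\le e^{-T\rho^*}$, which give
\[
\psi(q)+\chi\ge\psi(\rho^*)+1-\rho^*-O(\sqrt\eta)\ge2\psi(\rho^*)+\rho^*T\rho^*-O(\sqrt\eta).
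\]
By Lemma~\ref{restore}, any two sites carry given letters with $P_N$-probability at most $2|A|^{-2}$. On $A''$, Bonferroni's inequality therefore gives $\chi\ge T(q1_{A'})-D'^2$. There we also have $\psi(\rho^*)\le(1-\rho^*)^2\le D'^2$. So on $A''$,
\[
\psi(q)+\chi\ge2\psi(\rho^*)+\rho^*T\rho^*-O(\ell^{-7})D'.
\]
Both errors integrate to $o(1/d)$. Lemma~\ref{parity} and \eqref{approx}, with $N\to\infty$, now give $2d\beta\ge\Phi(\rho^*)-o(1)$.
\end{proof}

The next lemma carries our bounds from tori to arbitrary MMEs.

\begin{lemma}\label{transfer}
Let $E_1,\dots,E_k$ be test events on paths in $\Z^d$ with disjoint tubes. Then $\mu(\bigcap E_i)\le\prod p(E_i)$ for every MME $\mu$.
\end{lemma}

\begin{proof}
Test events only restrict lists. So Lemmas~\ref{restore} and~\ref{tube} show, by induction on the number of events, that on a torus
\begin{equation}\label{joint}
Z\Big(\T_N-W;\bigcap E_i\Big)\le e^{\tau|W|}Z(\T_N)\prod p(E_i)
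\end{equation}
for all $W$ disjoint from the tubes.

Put $E=\bigcap E_i$ and $p=\prod p(E_i)$. In $\Lambda=[1,N-1]^d$ place $k_N\ge c'N^d$ translates of $E$, with all tubes disjoint and inside $\Lambda$. Here $c'>0$ does not depend on $N$. Let $R(x)$ count the translates which occur in $x$, and let $s>0$. Expand $(1+s)^R$ and apply \eqref{joint} with $W=\T_N\setminus\Lambda$. By \eqref{approx},
\[
\int_{\text{admissible}}(1+s)^R\,dm^\Lambda\le(1+sp)^{k_N}e^{-\beta N^d+2C_0N^{d-1}}.
\]
The marginal $\mu|_\Lambda$ is carried by admissible configurations. Its relative entropy with respect to $m^\Lambda$ is at most $\beta N^d$. The Gibbs variational inequality gives
\[
k_N\mu(E)\log(1+s)\le k_N\log(1+sp)+2C_0N^{d-1}.
\]
Let $N\to\infty$ and then $s\to0$.
\end{proof}

Let $x^1,x^2$ be independent samples from MMEs $\mu_1,\mu_2$. Call the edge $\{v,v+\xi\}$ \textbf{open} if $f_\xi(x^1_v,x^2_{v+\xi})=1$ or $f_\xi(x^2_v,x^1_{v+\xi})=1$.

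\begin{lemma}\label{percolation}
The probability that an open path joins $0$ to a site at distance at least $3nk$ is at most $2^{-k}$.
\end{lemma}

\begin{proof}
Let $\gamma=(v_0,\dots,v_n)$ be self-avoiding, with steps $\xi_j=v_j-v_{j-1}$. We cover the event that $\gamma$ is open by products $E^1\times E^2$ of test events, and let $\mathsf p(\gamma)$ be the sum of the $p(E^1)p(E^2)$. We will arrange that
\begin{equation}\label{segment}
\sum_{\gamma:\,v_0=0}\mathsf p(\gamma)\le e^{-\kappa n/4}.
\end{equation}
The events that one of the samples has a letter of $B$ on $\gamma$ contribute at most $6(n+1)(2d)^ne^{-\ell^4}$ to this sum, which is negligible.

Otherwise an open path has a \emph{witness}. This is a choice of $\iota_j\in\{1,2\}$ and $a_j,b_j\in A'$, for $1\le j\le n$, such that
\[
x^{\iota_j}(v_{j-1})=a_j,\qquad x^{3-\iota_j}(v_j)=b_j,\qquad f_{\xi_j}(a_j,b_j)=1.
\]
Step $j\ge2$ is a \emph{switch} if $\iota_j=\iota_{j-1}$. If it is not, then $a_j$ and $b_{j-1}$ are the same letter of the same sample. So a witness prescribes the letters $a_1$, all $b_j$, and $a_j$ at the switches. Let $S^1,S^2\subseteq\gamma$ be the sites prescribed in the two samples.

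Call step $j$ \emph{irregular} if it is a switch, or is parallel to an earlier step, or if $\lambda'_{\xi_j}(a_j)$ or $\lambda'_{\xi_j}(a_{j-1})$ exceeds $d^{-1/4}$. Given the earlier steps, at most $2n+2Md^{1/4}\le d^{1/3}$ directions make a non-switch irregular. Call $v_i$ \emph{plain} if $3\le i\le n-3$ and each of the steps $i-2,\dots,i+3$ is regular and parallel to no other step. If $t$ steps are irregular, at most $12t+6$ sites fail to be plain.

A plain site $v_i$ is prescribed only in sample $\iota=\iota_{i+1}$, with letter $a_{i+1}$. The sites $v_{i\pm1}$ are not in $S^\iota$, and every $v_j$ with $|j-i|\ge3$ is at distance at least $3$ from $v_i$. Let $\mathcal N_{v_i}$ consist of the neighbors of $v_i$ other than $v_i+\xi_{i+1}$ and $v_i+\xi_{i+2}$. The two omitted sites are the common neighbors of $v_i$ and $v_{i+2}$. So within each sample these sets are disjoint and avoid $S^\iota$. By regularity, each omitted direction has $\lambda'_\xi(a_{i+1})\le d^{-1/4}$.

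Thus the witness defines two test events of kind (b), with the plain sites forming $S_0$. Put $\Gamma=\eta^{-24}=d^{o(1)}$. The product of the two prices is at most $9\eta^{-12}$ times the \emph{weight} $\Gamma^t\prod\pi(c)$, where $c$ runs over the prescribed letters.

We sum the weights over paths and witnesses, starting from the far end. Let $\phi_j(b)$ be the largest total weight which steps $j+1,\dots,n$ can contribute, over all choices of the first $j$ steps with $b_j=b$. Thus $\phi_n=1$. With norms in $L^2(A',\pi)$,
\[
\phi_j(b)\le\mathcal T\phi_{j+1}(b)+\Gamma\sqrt{d^{1/3}D'(b)}\,\|\phi_{j+1}\|+\Gamma\int\mathcal T\phi_{j+1}\,d\pi.
\]
The three terms account for regular steps, irregular non-switches and switches. The second comes from two uses of Cauchy--Schwarz. By symmetry and \eqref{M},
\[
\int\mathcal T\phi\,d\pi\le\|D'\|\,\|\phi\|\le Md^{-1/2}\|\phi\|,\qquad\|\sqrt{D'}\|\le\sqrt{M/d}.
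\]
So \eqref{norm} gives $\|\phi_j\|\le(1-\kappa/2)\|\phi_{j+1}\|$. The total weight is at most $2\Gamma\int\mathcal T\phi_1\,d\pi\le(1-\kappa/2)^{n-1}$, and \eqref{segment} follows.

Now take an open self-avoiding path from $0$ to distance $3nk$. Let $\gamma_1$ be its first $n$ edges. Given $\gamma_i$, let $\gamma_{i+1}$ be the $n$ edges which start at the vertex following the last visit to within distance $2K+4$ of $\gamma_i$. This yields open paths $\gamma_1,\dots,\gamma_k$ with disjoint tubes. Given $\gamma_i$, there are at most $(n+1)(2d+1)^{2K+5}=e^{O(\ell^{4/3})}$ choices for the start of $\gamma_{i+1}$. Apply Lemma~\ref{transfer} to each sample. By \eqref{segment}, the probability in question is at most $(e^{O(\ell^{4/3})-\kappa n/4})^k\le2^{-k}$.
\end{proof}

It remains to verify (A)--(D).

\begin{proof}[Proof of (A)]
Fix a finite set $S$, and let $C$ be the union of the open clusters which meet $S$. By Lemma~\ref{percolation}, $C$ is almost surely finite. Exchange $x^1$ and $x^2$ on $C$. The edges leaving $C$ are closed, so both configurations stay admissible, and the set of open edges does not change. For each possible value of $C$, the exchange is thus an involution which alters only the letters on $C$. By Proposition~\ref{uniform} it preserves $\mu_1\times\mu_2$. Hence $\mu_1|_S=\mu_2|_S$ for every $S$.
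\end{proof}

\begin{proof}[Proof of (B)]
By \eqref{approx}, $\log|A|+N^{-d}\log Z_N$ is within $C_0/N$ of $h(X)$. The number $Z_N$ can be found by enumeration in time $e^{O(N^d)}$.
\end{proof}

\begin{proof}[Proof of (C)]
We may assume $|A|\ge2$. Any lists $L_v\subseteq G$ with $m(L_v)\ge1/4$, on any subset of $\Z^d$, allow an admissible configuration. Indeed, choose the letters independently and uniformly from the lists. By \eqref{G}, the probabilities of a violation on the edges meeting a given edge sum to at most $64/d$. The asymmetric Lov\'asz local lemma \cite{MR} requires only that these sums be at most $1/4$ and that each probability be at most $1/8$. Compactness handles infinite sets.

Split $G$ into sets $G_0,G_1$, each of measure at least $1/4$. Let $\mathcal C_k$ consist of the admissible configurations on $R_k$ with letters from $G_1$ where $\|v\|_\infty=k$, and from $G_0$ where $\|v\|_\infty=k-1$. A site outside a box is adjacent to at most one site of the box. By \eqref{G}, a neighbor from $G$ excludes a subset of $G$ of measure at most $1/9$. The previous paragraph therefore shows that members of $\mathcal C_k$ occur in $X$, and that condition (1) of Theorem~\ref{flexible} holds.

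In the same way, every admissible configuration on $R_{k-3}$ with boundary letters in $G$ extends to a member of $\mathcal C_k$. Identify $R_{k-3}$ with $\T_{2k-5}$. Lemma~\ref{restore} and \eqref{approx} show that there are $\exp(|R_k|h(X)-o(k^d))$ such configurations as $k\to\infty$. This gives (3).

Finally, if $0<\|i\|_\infty<2k$, the outer layer of $R_k+i$ meets the second layer of $R_k$. To see this, assume by symmetry that $i_1=\|i\|_\infty$ and that all $i_j\ge0$, and take the site $(i_1-k,k-1,\dots,k-1)$. Since $G_0\cap G_1=\varnothing$, this gives (2).
\end{proof}

\begin{proof}[Proof of (D)]
Take $\mu_1=\mu_2=\mu$ in the exchange used for (A), and let $S'$ be disjoint from $S$. After the exchange, the first configuration still has law $\mu$. It equals $x^2$ on $S$, and it equals $x^1$ on $S'$ unless $C$ meets $S'$. By Lemma~\ref{percolation},
\[
d_{TV}\big(\mu|_{S\cup S'},\,\mu|_S\times\mu|_{S'}\big)\le|S|\,2^{-\lfloor\operatorname{dist}(S,S')/3n\rfloor}.
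\]
Theorem~\ref{qwb} applies.
\end{proof}

\section{Comparison with earlier uniqueness criteria}\label{comparison}

A letter is \textbf{safe} if it belongs to no forbidden pair. The criteria of \cite{MP} and \cite{BS1}, as recalled in \cite{P}, allow a proportion $(1+o(1))/(2d)$ and $(1+o(1))/(4d)$ of unsafe letters respectively. If this proportion is $t$, then using only safe letters on the even sites shows that $\beta(X)\le-\frac12\log(1-t)$. So Theorem~\ref{main} allows $t=(2e-3-o(1))/(2d)$.

H\"aggstr\"om's criterion \cite{H} asks that each letter of each point of $X$ can be replaced by at least $|A|/(1+p_c)$ letters. Here $p_c\sim1/(2d)$ is the critical probability of site percolation \cite{Ke}. By Proposition~\ref{uniform}, this forces $\beta(X)\le\log(1+p_c)$. Since $e-\frac32>1$, Theorem~\ref{main} contains this criterion too when $d$ is large.

Pavlov also states his theorem for \textbf{$\epsilon$-full} SFTs, in which more than $(1-\epsilon)|A|$ letters satisfy $\max_\xi\lambda_\xi<\epsilon$. He needs $\epsilon$ of order $d^{-8}$. Testing $\Phi$ on the indicator of these letters gives $\Phi(X)\le2d(d+1)\epsilon$. So (A)--(D) hold for $\epsilon=0.6\,d^{-2}$ and large $d$. We do not claim that this value of $\epsilon$ is optimal.

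\section{Optimality of the constant}\label{optimal}

\begin{theorem}\label{example}
For every $\delta>0$ and all large $d$, some nearest neighbor $\Z^d$ SFT with deficit at most $(e-\frac32+\delta)/(2d)$ has more than one MME.
\end{theorem}

\begin{proof}
Fix a rational $c>e$, and put $\Delta=2(d-4)$ and $L=\lceil\sqrt d\,\rceil$. We first define an SFT $Y$ on $\Z^{d-4}\times\Z^3$. Call the directions of the first factor \emph{horizontal}, and the unit vectors $t_1,t_2,t_3$ of the second \emph{transverse}.

The alphabet is $A_0\times\{0,\dots,L-1\}^3$, where a proportion $c/\Delta$ of the elements of $A_0$ are declared \emph{occupied}. Let $\zeta_v\in\{0,1\}$ record whether $v$ is occupied. There are two rules:
\begin{itemize}
\item horizontal neighbors are never both occupied;
\item if the $i$th label at $v$ is $0$, then $\zeta_v=\zeta_{v+t_i}$.
\end{itemize}
Call $v$ \emph{free} if it has no occupied horizontal neighbor. Summing out the labels gives each transverse edge $vw$ the weight $e^{-J(\zeta_v-\zeta_w)^2}$, where $J=-\log(1-1/L)\ge1/L$.

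Take any admissible configuration on a box. Make the labels on its boundary nonzero, and add a layer of unoccupied letters with nonzero labels. The result is admissible on a torus. Hence $-N^{1-d}\log Z(\T_N)\to\beta(Y)$, where tori now have dimension $d-1$. Let $\mu$ be a limit point of the measures $P_N$ along even $N$. By Shearer's inequality, the entropy per site of $P_N$ on any fixed box is at least its entropy per site on $\T_N$. So $\mu$ is an MME of $Y$.

\emph{The deficit.} For $s>0$ put
\[
\varphi(s)=\tfrac12\big(s\log(s/c)-s+c+c(1-e^{-s})\big).
\]
Occupy the even sites independently with probability $s/\Delta$. Then occupy the free odd sites independently with probability $c/\Delta$. Relative to independent occupation with probability $c/\Delta$, this law has relative entropy $(\varphi(s)+o(1))/\Delta$ per site. Its transverse energy per site is $O(J/\Delta)=o(1/\Delta)$. The Gibbs variational inequality gives
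\begin{equation}\label{trial}
\Delta\beta(Y)\le\inf\varphi+o(1).
\end{equation}
Let $s_*>1$ solve $s_*=ce^{-s_*}$. Then $\varphi'(s_*)=0$ and $2\varphi''(s_*)=1/s_*-s_*<0$. Therefore $\inf\varphi<\varphi(s_*)$.

\emph{For large $d$, $\mu$ is not ergodic under the transverse shifts.} Suppose it is. Apply Theorem~\ref{infrared}, taking as spins the occupation vectors of whole horizontal layers, and pass to the limit $\mu$. Averaging over $u$ and using the mean ergodic theorem gives
\[
\operatorname{Var}_\mu\Big(\sum_y\phi(y)\zeta_{(y,0)}\Big)\le CL|\phi|^2
\]
for every finitely supported $\phi$ on $\Z^{d-4}$.

Let $\mathcal P$ be the average of the $\Delta$ horizontal unit shifts, a self-adjoint contraction of $L^2(\mu)$. Let $\phi$ be the law of three steps of simple random walk. Then $|\phi|^2$ is the probability of return in six steps, which is at most $15\Delta^{-3}$. With $s=\Delta\mathbb E\zeta_0$, we obtain $\|\mathcal P^3(\Delta\zeta_0-s)\|^2=O(L/\Delta)=o(1)$.

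Given $\zeta$ on one parity class, the variables $\zeta_v$ of the other class are independent. Their conditional means are $\rho_v/\Delta$, where
\[
\rho_v=(c+o(1))\,1_{\{v\text{ is free}\}}
\]
uniformly. In particular $s=\mathbb E\rho_0=O(1)$. Since $\phi$ is supported on one parity class, $\|\mathcal P^3(\Delta\zeta_0-\rho_0)\|^2=O(\Delta|\phi|^2)=o(1)$. The spectral theorem and H\"older's inequality now give
\[
\|\mathcal P(\rho_0-s)\|\le\|\rho_0-s\|^{2/3}\|\mathcal P^3(\rho_0-s)\|^{1/3}=o(1).
\]
Condition on the parity class of $0$. With the product taken over the horizontal neighbors of $0$,
\[
\mu(0\text{ is free})=\mathbb E\prod_w(1-\rho_w/\Delta)=\mathbb Ee^{-\mathcal P\rho_0}+o(1)=e^{-s}+o(1).
\]
Thus $s=ce^{-s}+o(1)$, and so $s=s_*+o(1)$.

Now apply Lemma~\ref{parity} to $Y$. The integral of $\psi(q)$ is at least the relative entropy of the single variable $\zeta_0$. The integral of $\chi$ is at least $c/\Delta$ times the probability that $0$ is not free. Letting $N\to\infty$ gives $\Delta\beta(Y)\ge\varphi(s_*)-o(1)$. This contradicts \eqref{trial} for large $d$.

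\emph{Two MMEs.} As in \cite{P}, let $X=Y^{\Z}$ be the $\Z^d$ SFT with no rule in the added direction. Then $\beta(X)=\beta(Y)$. Let $\mathcal I$ be the $\sigma$-algebra of subsets of $Y$ invariant under the transverse shifts, and let $(\mu_y)$ be the disintegration of $\mu$ over $\mathcal I$. The measures
\[
\nu_1=\mu^{\otimes\Z},\qquad\nu_2=\int\mu_y^{\otimes\Z}\,d\mu(y)
\]
on $X$ are $\Z^d$-invariant. They are distinct: if $E\in\mathcal I$ and $0<\mu(E)<1$, then two given layers both lie in $E$ with probability $\mu(E)^2$ under $\nu_1$ and $\mu(E)$ under $\nu_2$.

Clearly $\nu_1$ is an MME. For $\nu_2$, order $\Z^{d-1}$ lexicographically with a transverse coordinate first. A set in $\mathcal I$ can be approximated by local events, and these can be shifted transversally into the past of $0$. So modulo null sets, $\mathcal I$ is measurable with respect to that past. The chain rule then gives
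\[
h(\nu_2)\ge H_\mu(x_0\mid\text{past},\mathcal I)=H_\mu(x_0\mid\text{past})=h(X).
\]
Finally, $2d\beta(X)\le\varphi(1)+o(1)$ by \eqref{trial}, and $\varphi(1)\to e-\frac32$ as $c\downarrow e$. Choosing $c$ close enough to $e$ completes the proof.
\end{proof}

Theorems~\ref{main} and~\ref{example} together give the asymptotics stated in the introduction.

\begin{corollary}
$\displaystyle\alpha_d=\frac{2e-3+o(1)}{4d}$ as $d\to\infty$.
\end{corollary}

\end{document}
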